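\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Ev}{\mathbf E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title[Quenched and averaged large deviations]{Quenched and averaged large deviations and sharp slowdown asymptotics for one-dimensional excited random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove large deviation principles for excited random walks on $\Z$ with infinitely many cookies per site, under a weak ellipticity condition. The averaged principle holds for i.i.d.\ cookie stacks and the quenched principle for stationary ergodic stacks. The rate function need not be convex. For i.i.d.\ stacks of bounded height we also find exact asymptotics. In the exponential regime we determine $P(X_n=k)$ up to a factor $1+o(1)$ and show that the rate function is analytic and strictly convex. When the expected drift per site $\delta$ exceeds $2$, we show that the quenched probability of a slowdown is almost surely asymptotic to a deterministic multiple of $n^{1-\delta/2}$, with the same constant as the averaged probability.
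\end{abstract}

\maketitle

\section{Introduction}

An excited random walk is a nearest-neighbor walk whose next step is biased according to how often it has visited its present position. The biases are recorded in a \emph{cookie environment} $\w=\{\w_x(j)\}_{x\in\Z,\,j\ge1}$ with $\w_x(j)\in[0,1]$, and $\w_x(\cdot)$ is called the \emph{stack} at $x$. Under the \emph{quenched} law $P_\w$ we have $X_0=0$, the steps are $\pm1$, and
\[
 P_\w(X_{n+1}=X_n+1\mid X_0,\dots,X_n)=\w_{X_n}\big(\#\{i\le n:X_i=X_n\}\big).
\]
The environment has law $\Pv$ with expectation $\Ev$, and $P(\cdot)=\Ev[P_\w(\cdot)]$ is the \emph{averaged} law. We write $T_k=\inf\{n\ge0:X_n=k\}$.

Fix an integer $M\ge1$. The classical setting consists of the following two assumptions.

\begin{asm}\label{Abd}
Almost surely, $\w_x(j)=1/2$ for all $x$ and all $j>M$.
\end{asm}

\begin{asm}\label{Aiid}
The stacks are i.i.d., and both $\Ev[\prod_{j\le M}\w_0(j)]$ and $\Ev[\prod_{j\le M}(1-\w_0(j))]$ are positive.
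\end{asm}

The model was introduced by Benjamini and Wilson \cite{BW} and extended by Zerner \cite{Z05} and by Kosygina and Zerner \cite{KZ08}; see \cite{KZ13} for a survey. Under Assumptions \ref{Abd} and \ref{Aiid} its behavior is governed by
\[
 \delta=\Ev\Big[\sum_{j\le M}(2\w_0(j)-1)\Big],
\]
and the following facts are known.
\begin{itemize}
\item If $\delta>1$ then $X_n\to\infty$ almost surely. For every $\delta$, $X_n/n$ converges almost surely to a constant $v_0$, which is positive exactly when $\delta>2$ \cite{Z05,BS,KZ08}.
\item Peterson \cite{P12} proved a large deviation principle for $X_n/n$ under $P$. Its rate function is convex, vanishes exactly on the closed interval between $0$ and $v_0$, and is $o(|x|)$ as $x\to0$ \cite[Theorem 1.1, Lemma 5.1]{P12}.
\item If $\delta>2$ and $0<x<v_0$, then $P(X_n<nx)=n^{1-\delta/2+o(1)}$ \cite{P12}. Peterson later obtained averaged slowdown asymptotics with a leading constant \cite{P15}; see Remark \ref{remslow}.
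\end{itemize}

\subsection{Main Results}

Our first result replaces Assumption \ref{Abd} by an ellipticity condition, which imposes no other structure on a stack.

\begin{asm}\label{Aell}
There are constants $c_j>0$ with $c_j^{1/j}\to1$ such that, almost surely, $c_j\le\w_x(j)\le1-c_j$ for all $x$ and all $j>M$.
\end{asm}

For the quenched law we do not need independence either.

\begin{asm}\label{Aerg}
The sequence of stacks is stationary and ergodic, and $\Ev[\log(\w_0(j)(1-\w_0(j)))]>-\infty$ for $j\le M$.
\end{asm}

We say that $X_n/n$ satisfies the large deviation principle (LDP) under $Q$ with rate function $I$ if, for all relatively open $G$ and closed $F$ in $[-1,1]$,
\begin{align*}
 \liminf_{n\to\infty}\frac1n\log Q(X_n/n\in G)&\ge-\inf_GI,\\
 \limsup_{n\to\infty}\frac1n\log Q(X_n/n\in F)&\le-\inf_FI.
\end{align*}

\begin{thm}\label{LDP}
Let Assumption \ref{Aell} hold.
\begin{enumerate}
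\item Under Assumption \ref{Aiid}, $X_n/n$ satisfies the LDP under $P$ with a rate function $I_a$.
\item Under Assumption \ref{Aerg}, for $\Pv$-a.e.\ $\w$, $X_n/n$ satisfies the LDP under $P_\w$ with a deterministic rate function $I_q$.
\end{enumerate}
In both cases the rate function is given by \eqref{Idef}. It is finite and continuous on $[-1,1]$, and convex on each of $[-1,0]$ and $[0,1]$.
\end{thm}

\begin{rem}
The LDP of \cite{P12} is part (1) with $c_j\equiv1/2$. The theorem also covers periodic stacks \cite{KOS} and Markovian stacks \cite{KP}. To our knowledge, part (2) is new even for random i.i.d.\ stacks of bounded height. As explained in \cite{P12}, a general theorem of Rassoul-Agha \cite{RA} applies to deterministic, uniformly elliptic environments with bounded stacks. The rate functions in \cite{P12,RA} are convex, whereas Example \ref{nonconvex} gives a uniformly elliptic i.i.d.\ environment for which $I_a$ is not.
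\end{rem}

The other two results keep the hypotheses of \cite{P12} and strengthen the conclusions. Let $J=(-1,v_0\wedge0)\cup(v_0\vee0,1)$, the part of $(-1,1)$ on which $I_a>0$.

\begin{thm}\label{Sharp}
Let Assumptions \ref{Abd} and \ref{Aiid} hold. Then $I_a$ is real-analytic and $I_a''>0$ on $J$. There is a real-analytic function $\varphi:J\to(0,\infty)$ such that
\[
 P(X_n=k)=\frac{\varphi(k/n)+o(1)}{\sqrt n}\,e^{-nI_a(k/n)},
\]
uniformly over $k\equiv n\pmod 2$ with $k/n$ in any compact subset of $J$.
\end{thm}

In \cite{P12}, analyticity and strict convexity were proved near $\pm1$, and on one side of $v_0$ when $v_0\neq0$.

For slowdowns, put $\tau=1/v_0$ if $\delta>2$ and $\tau=0$ if $1<\delta\le2$. The constant $C_*\in(0,\infty)$ below is defined in \eqref{Cstar}.

\begin{thm}\label{Slow}
Let Assumptions \ref{Abd} and \ref{Aiid} hold with $\delta>1$, and fix $\max\{1/2,2/\delta\}<\beta<\beta'<2$. Then
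\[
 \lim_{k\to\infty}\ \max_{n:\ k^\beta\le n-\tau k\le k^{\beta'}}
 \left|\frac{P_\w(T_k>n)}{C_*\,k\,(n-\tau k)^{-\delta/2}}-1\right|=0,
\]
both $\Pv$-a.s.\ and in $L^q(\Pv)$ for every $q<\infty$. The same holds with $P_\w(X_n<k)$ in place of $P_\w(T_k>n)$. In particular, if $\delta>2$ then for $\Pv$-a.e.\ $\w$,
\begin{align*}
 P_\w(X_n<nx)&\sim C_*\,x(1-x/v_0)^{-\delta/2}\,n^{1-\delta/2},&&0<x<v_0,\\
 P_\w(T_n>nt)&\sim C_*\,(t-1/v_0)^{-\delta/2}\,n^{1-\delta/2},&&t>1/v_0.
\end{align*}
\end{thm}

\begin{rem}\label{remslow}
Taking $q=1$ gives the same asymptotics under $P$. This contains the slowdown theorem of \cite{P12}, as well as \cite[Theorem 1.1(i)]{P15}, which treats $k=\lfloor n^s\rfloor$ with $1/2<s<1\wedge\delta/2$. The method of \cite{P15} also gives the averaged constant on the linear scale, and we claim no novelty for that. The main new point is that the asymptotics hold in almost every fixed environment. The endpoints of the range of exponents are the natural ones: $\max\{1/2,2/\delta\}$ is the exponent of the typical fluctuations of $T_k$ \cite{KZ08,KM}, and for $s<1/2$ the averaged decay rates are different \cite[Theorem 1.1(ii)]{P15}.
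\end{rem}

\subsection{Comparison with RWRE}

If $\w_x(j)$ does not depend on $j$, the walk is a random walk in a random environment (RWRE). Theorem \ref{LDP} therefore includes the uniformly elliptic cases of the quenched LDP \cite{GdH,CGZ} and of the i.i.d.\ averaged LDP \cite{CGZ} for one-dimensional RWRE. In \cite{CGZ} and \cite{P12} the LDP for $X_n$ is derived from one for hitting times. We work with $X_n$ directly, because with general stacks the walk may prefer to spend time outside the interval between $0$ and $X_n$. The use of subadditivity for large deviations of such walks is well established; see \cite{Z98,V} for RWRE and \cite{MS} for excited deterministic walks.

Theorem \ref{Slow} marks a limit of the analogy between the two models. For a ballistic RWRE with drifts of both signs, averaged slowdown probabilities decay polynomially \cite{DPZ}. The quenched ones decay like a stretched exponential \cite{GZ}, and their normalized logarithms oscillate \cite{AP}. For the excited walk, the ratio of the quenched to the averaged probability tends to one.

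\subsection{Outline}

Section \ref{secLT} expresses the law of $X_n$ as a sum over local time profiles and recalls the associated branching process. Section \ref{secProf} estimates such sums and defines the rate function. Theorems \ref{LDP}, \ref{Sharp} and \ref{Slow} are proved in Sections \ref{secLDP}, \ref{secSharp} and \ref{secSlow}. The last section depends only on Section \ref{secLT}.

\section{Edge local times and the related branching process}\label{secLT}

We use the coin tossing construction of \cite{KZ08}. Given $\w$, let $\xi_{x,j}$ be independent Bernoulli variables with means $\w_x(j)$. On its $j$-th visit to $x$ the walk steps right if $\xi_{x,j}=1$ and left if $\xi_{x,j}=0$.

We treat both parts of Theorem \ref{LDP} at once, with $Q=P$ in part (1) and $Q=P_\w$ in part (2). In either case the sequences $\xi_{x,\cdot}$ are independent under $Q$. For a finite binary word $w$, let $\mu_x(w)$ be the $Q$-probability that $\xi_{x,\cdot}$ begins with $w$. The sequence $(\mu_x)$ is stationary and ergodic under $\Pv$; in part (1) it is constant and deterministic. Write $0^j$ and $1^j$ for constant words and put $\kappa_x=\mu_x(0^M)\wedge\mu_x(1^M)$. Our assumptions give
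\begin{equation}\label{ell}
 \Ev[\log\kappa_0]>-\infty,\qquad
 \mu_x(w0)\wedge\mu_x(w1)\ge c_{|w|+1}\,\mu_x(w)\quad\text{if }|w|\ge M.
\end{equation}

Let $m_x(r,l)$ be the sum of $\mu_x(w)$ over words with $r$ ones and $l$ zeros. Let $m^R_x(r,l)$ and $m^L_x(r,l)$ be the same sum restricted to words ending in $1$ and in $0$, respectively. All three equal $1$ at $(0,0)$ by convention. Note that
\begin{equation}\label{substoch}
 \sum_l m^R_x(r,l)\le1,\qquad \sum_r m^L_x(r,l)\le1 .
\end{equation}
The next lemma is a form of the Ray--Knight description of edge local times; compare \cite{KKS,T}.

\begin{lem}\label{path}
For $k\ge0$ and a finitely supported $d:\Z\to\Z_+$, put $r_x=d_{x+1}+\ind{0\le x<k}$ and
\[
 \Pi_k(d)=\prod_{x<k}m^R_x(r_x,d_x)\cdot m_k(r_k,d_k)\cdot\prod_{x>k}m^L_x(r_x,d_x).
\]
Then $Q(X_n=k)$ is the sum of $\Pi_k(d)$ over all $d$ with $k+2\sum_xd_x=n$.
\end{lem}

\begin{proof}
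Suppose that $X_n=k$, and let $d_x$ count the left steps from $x$ up to time $n$. Then $r_x$ counts the right steps from $x$, and the last step from any visited $x\ne k$ points toward $k$. So the tosses lie in the event whose probability is $\Pi_k(d)$.

Conversely, suppose that this event occurs. Run the walk until it first needs more than the $r_x+d_x$ prescribed tosses at its current site $x$. The prescribed tosses allow at most
\[
 \ind{x=0}+r_{x-1}+d_{x+1}=r_x+d_x+\ind{x=k}
\]
visits to $x$. Hence the walk stops at $k$, having used all the tosses prescribed there. It follows that for each $x$ the number of unused ones at $x$ equals the number of unused zeros at $x+1$. If $x<k$ and nothing is unused at $x+1$, then no one is unused at $x$. The last prescribed toss at $x$, if any, is a one, so nothing is unused at $x$. Induction, and the symmetric argument for $x>k$, show that every prescribed toss is used.
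\end{proof}

\subsection{Regeneration structure}

In this subsection Assumptions \ref{Abd} and \ref{Aiid} hold. Let $F_x(j)$ be the number of zeros before the $j$-th one in $\xi_{x,\cdot}$, with $F_x(0)=0$. If $k\geq1$ and $T_k<\infty$, the numbers $D_x$ of left steps from $x$ before $T_k$ satisfy
\begin{equation}\label{Drec}
 D_k=0,\qquad D_x=F_x(D_{x+1}+\ind{x\ge0})\quad(x<k),\qquad T_k=k+2\sum_{x<k}D_x .
\end{equation}
The branching process with migration of \cite{BS,KZ08}, started at a site $z$, is
\[
 V^z_z=0,\qquad V^z_x=F_x(V^z_{x+1}+1)\quad(x<z).
\]
Under $P$, $(V^z_{z-i})_{i\ge0}$ is a Markov chain with transition probabilities $p(u,v)=m_0^R(u+1,v)$. Since $F_x$ is non-decreasing, $V^z_x\le V^{z'}_x$ for $x\le z\le z'$. Define
\[
 \sigma_z=\inf\{i\ge1:V^z_{z-i}=0\},\qquad W_z=\sum_{i=1}^{\sigma_z}V^z_{z-i},
\]
and write $(\sigma,W)=(\sigma_0,W_0)$. Kosygina and Mountford \cite[Theorems 2.1 and 2.2]{KM} proved that for $\delta>0$ there are $C_1,C_2\in(0,\infty)$ with
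\begin{equation}\label{tails}
 P(\sigma>t)\sim C_1t^{-\delta},\qquad P(W>t)\sim C_2t^{-\delta/2}.
\end{equation}
For $\delta>2$ the speed satisfies \cite[Section 2.1]{P12}
\begin{equation}\label{speed}
 1/v_0=1+2E[W]/E[\sigma].
\end{equation}
For $\delta>1$ we set
\begin{equation}\label{Cstar}
 C_*=2^{\delta/2}C_2/E[\sigma].
\end{equation}

\section{Large deviations for the local time profiles}\label{secProf}

In this section and the next we work under the hypotheses of either part of Theorem \ref{LDP}. The product $\Pi_k(d)$ uses three kernels, to the left of $0$, between $0$ and $k$, and to the right of $k$:
\[
 A^-_x(u,v)=m^R_x(v,u),\qquad A^0_x(u,v)=m^R_x(v+1,u),\qquad A^+_x(u,v)=m^L_x(v,u).
\]
Their state spaces are $S_0=\{0,1,\dots\}$ and $S_\pm=\{1,2,\dots\}$. Put $N=M+1$, choose base states $o_0=0$ and $o_\pm=N$, and let $t_0(u)=2u+1$ and $t_\pm(u)=2u$.

For $i\in\{-,0,+\}$, an \emph{$i$-profile} on $[a,b]$ is a sequence $d_a,\dots,d_b$ in $S_i$. Its \emph{weight} is $\prod_{a\le x<b}A^i_x(d_x,d_{x+1})$ and its \emph{duration} is $\sum_{a\le x<b}t_i(d_x)$. Let
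\[
 Z^i_{a,b}(\la;u,v)=\sum_{d:\ d_a=u,\ d_b=v}\text{weight}(d)\,e^{\la\,\text{duration}(d)},
\]
and abbreviate $Z^i_{a,b}(\la)=Z^i_{a,b}(\la;o_i,o_i)$.

If $u,v\in S_i$ and $u\vee v\ge N$, some word counted by $A^i_x(u,v)$ begins with $0^M$ or $1^M$. Also $A^0_x(0,0)\ge\kappa_x$. So by \eqref{ell},
\begin{equation}\label{integrable}
 \log A^i_0(u,v)\in L^1(\Pv)\qquad\text{if }u\vee v\ge N\text{ or }u=v=o_i .
\end{equation}
We will often use that a stationary integrable sequence $(Y_x)$ satisfies $\max_{|x|\le Cn}|Y_x|=o(n)$ almost surely.

Since $Z^i_{a,c}\ge Z^i_{a,b}Z^i_{b,c}$, the limit
\[
 \La_i(\la)=\lim_{n\to\infty}\frac1n\Ev[\log Z^i_{0,n}(\la)]=\sup_{n\ge1}\frac1n\Ev[\log Z^i_{0,n}(\la)]\in(-\infty,\infty]
\]
exists. It is convex and non-decreasing in $\la$, and $\La_i(0)\le0$ by \eqref{substoch}. The profile $o_i,N,u,\dots,u,N,o_i$ shows that
\begin{equation}\label{const}
 \La_i(\la)\ge\la t_i(u)+\Ev[\log A^i_0(u,u)],\qquad u\in S_i .
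\end{equation}

\begin{lem}\label{upper}
Suppose $\La_i(\la)<\infty$, and fix $K<\infty$. Almost surely,
\[
 Z^i_{a,b}(\la;u,v)\le\exp\{(b-a)\La_i(\la)+o(n)\},
\]
uniformly over $-2n\le a\le b\le2n$ and $u,v\in S_i\cap[0,K]$.
\end{lem}

\begin{proof}
We drop $i$ and $\la$ from the notation. Prefixing $o_i,N$ and appending $N,o_i$ to a profile gives $Z_{a,b}(u,v)\le e^{o(n)}Z_{a-2,b+2}$, by \eqref{integrable}. So it suffices to bound $Z_{a,b}$ for $-3n\le a\le b\le3n$.

By Kingman's subadditive ergodic theorem, $j^{-1}\log Z_{0,j}\to\La$ almost surely. Given $\e>0$, we can therefore choose $C$ so that
\[
 G_y=\{|\log Z_{y,y+j}-j\La|\le\e j+C\text{ for all }j\ge0\}
\]
has positive probability. By the ergodic theorem, for all large $n$ the event $G_y$ occurs for some $y\in[-4n,-3n]$. Then
\[
 \log Z_{a,b}\le\log Z_{y,b}-\log Z_{y,a}\le(b-a)\La+14\e n+2C.\qedhere
\]
\end{proof}

For lower bounds we truncate. Let $L\ge N$ range over powers of $2$, and let $Z^{i,L}_{a,b}(\la)$ be the part of $Z^i_{a,b}(\la)$ that comes from profiles bounded by $L$. The functions
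\[
 \La_{i,L}(\la)=L^{-1}\Ev[\log Z^{i,L}_{0,L}(\la)]
\]
are finite and convex. They can be differentiated under the expectation, because $\partial_\la\log Z^{i,L}_{0,L}$ is bounded, and $\La_{\pm,L}'\ge2$. Supermultiplicativity gives $\La_{i,L}\ge L_0^{-1}\Ev[\log Z^{i,L}_{0,L_0}]\ge\La_{i,L_0}$ for $L\ge L_0$. Letting $L\to\infty$ by monotone convergence, and then $L_0\to\infty$, we get
\begin{equation}\label{approx}
 \La_{i,L}(\la)\uparrow\La_i(\la)\qquad\text{as }L\to\infty .
\end{equation}

\begin{lem}\label{lower}
Fix $i$, $L$, $\la$, $y\ge0$ and $\e>0$. Let $a_n\le b_n$ be integers such that $a_n/n$ converges and $b_n-a_n=yn+O(1)$. Consider the $i$-profiles on $[a_n,b_n]$ with both end values $o_i$ and with duration within $\e n$ of $ny\La_{i,L}'(\la)$. Almost surely, their total weight is at least
\[
 \exp\big\{ny\big(\La_{i,L}(\la)-\la\La'_{i,L}(\la)\big)-|\la|\e n-o(n)\big\}.
\]
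\end{lem}

\begin{proof}
For $y=0$ use the constant profile. Let $y>0$. We tile the interval by blocks $[x,x+L]$, taking into account that the shift by $L$ need not be ergodic. Cut $[a_n,b_n]$ into $L$ parts whose lengths differ by at most one. Tile the $j$-th part by blocks with $x\equiv j\pmod L$, so that $O(1)$ sites are left uncovered in all.

Let $(Y_x)$ be the sequence of shifts of an integrable function of $(\mu_x)$. By the ergodic theorem, the average of $Y_x$ over the left endpoints in the $j$-th part has the same almost sure limit as the average along $j+L\Z_+$. The mean of these $L$ limits is $\Ev[Y_0]$. So the average over all left endpoints converges to $\Ev[Y_0]$.

Let $\Xi_n$ be the sum of $\text{weight}(d)e^{\la\,\text{duration}(d)}$ over the profiles that are bounded by $L$ and equal $o_i$ outside the interiors of the blocks. Taking $Y_x=\log Z^{i,L}_{x,x+L}(\la)$, and using \eqref{integrable} at the uncovered sites, gives $\log\Xi_n=ny\La_{i,L}(\la)+o(n)$.

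Normalize the terms of $\Xi_n$ to a probability measure. Under it the duration is a sum of $O(n)$ independent, uniformly bounded variables. Taking $Y_x=\partial_\la\log Z^{i,L}_{x,x+L}(\la)$ shows that its mean is $ny\La'_{i,L}(\la)+o(n)$. By Chebyshev's inequality, for large $n$ at least half of $\Xi_n$ comes from profiles of the required duration. Removing the factor $e^{\la\,\text{duration}}$ gives the claim.
\end{proof}

\subsection{Properties of the rate function}

Let
\[
 \gamma=\sup\{\la:\La_-(\la)\le0\text{ and }\La_+(\la)\le0\}.
\]
Then $0\le\gamma<\infty$, by $\La_\pm(0)\le0$ and \eqref{const} with $u=N$. We mark with a bar the objects attached to the reflected environment $\bar\w_x(j)=1-\w_{-x}(j)$, which satisfies the same assumptions and drives the walk $-X_n$. Since $\bar A^\pm_x(u,v)=A^\mp_{-x}(v,u)$, reversing profiles gives $\bar\La_\pm=\La_\mp$. Hence $\bar\gamma=\gamma$. Define
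\begin{equation}\label{Idef}
 I(x)=\begin{cases}
 \sup_{\la<\gamma}\{\la-x\La_0(\la)\},&0\le x\le1,\\[2pt]
 \sup_{\la<\gamma}\{\la-|x|\bar\La_0(\la)\},&-1\le x\le0.
 \end{cases}
\end{equation}

\begin{lem}\label{Iprop}
The functions $\La_0$ and $\bar\La_0$ are finite on $(-\infty,\gamma)$, so both lines of \eqref{Idef} give $I(0)=\gamma$. The function $I$ is non-negative, finite and continuous, and is convex on $[-1,0]$ and on $[0,1]$. Under Assumption \ref{Abd}, $\gamma=0$ and $I$ is convex on $[-1,1]$.
\end{lem}

\begin{proof}
For each $\e>0$ there is $c>0$ such that
\[
 A^+_x(u+N,v+N)\ge c\,\kappa_x\,e^{-\e(u+v)}A^0_x(u,v),\qquad u,v\ge0 .
\]
Indeed, if $u+v+1\ge M$, append $1^{N-1}0^N$ to each word counted by $A^0_x(u,v)$ and use \eqref{ell} and $c_j^{1/j}\to1$. For the finitely many other pairs, use the single word $1^{v+N}0^{u+N}$. Adding $N$ to every entry of a $0$-profile now gives $Z^+_{0,n}(\la+\e)\ge Z^0_{0,n}(\la)\prod_{0\le x<n}(c'\kappa_x)$ for some $c'>0$. So $\La_0(\la)<\infty$ whenever $\la+\e<\gamma$.

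Since $\La_0\le0$ on $(-\infty,0]$, we have $I\ge0$ on $[0,1]$. By \eqref{const}, $\La_0(\la)\ge\la-C_0$ with $C_0=-\Ev[\log\mu_0(1)]$, so $I\le\gamma+C_0$ there. A finite supremum of affine functions on $[0,1]$ is convex and continuous. The same arguments apply on $[-1,0]$.

Under Assumption \ref{Abd}, counting only the words that begin with $1^M$ gives, for $u>M$,
\[
 A^+_x(u,u)\ge\kappa_x\binom{2u-M-1}{u-1}2^{-(2u-M)}\ge c\,\kappa_xu^{-1/2}.
\]
Letting $u\to\infty$ in \eqref{const} shows that $\La_+(\la)=\infty$ for $\la>0$. Thus $\gamma=0$. The two convex halves of $I$ then meet at a minimum, so $I$ is convex.
\end{proof}

\begin{ex}\label{nonconvex}
Let the stacks be i.i.d., equal with probability $1/2$ each to
\[
 (\e,1-\e,1-\e,1-\e,\dots)\qquad\text{or}\qquad(1-\e,\e,1-\e,1-\e,\dots).
\]
We show that $I_a$ is not convex when $\e$ is small. We have $\bar A^0(0,0)=1/2$ and $A^0(1,1)\ge(1-\e)^3$. By \eqref{const}, $I_a(-1)\le\log2$ and $I_a(1/3)\le-\log(1-\e)$. Convexity would therefore give $I_a(0)\le\frac14\log2+O(\e)$.

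Now take $e^{2\la}=3/2$. The factors $10^{d_x-d_{x+1}}$ multiply to $1$ along a profile with equal end values, so
\[
 e^{\La_\pm(\la)}\le\sum_{u,v\ge1}A^\pm(u,v)(3/2)^u\,10^{u-v}.
\]
Since $A^\pm(u,v)\le2^{u+v}\e^{u-1}$, dominated convergence applies as $\e\to0$. The sum tends to $3/4$ for $A^+$, and to $\frac32(\frac12+\frac19)=\frac{11}{12}$ for $A^-$. Hence for small $\e$ we have $I_a(0)=\gamma\ge\frac12\log\frac32=\frac14\log\frac94$, which rules out convexity.
\end{ex}

\section{Large deviations for the random walk}\label{secLDP}

\begin{proof}[Proof of Theorem \ref{LDP}]
By reflection it suffices to consider non-negative positions.

\medskip\noindent\textbf{Upper bound.}
We claim that for each $\la<\gamma$, almost surely,
\begin{equation}\label{ub}
 Q(X_n=k)\le\exp\{-\la n+k\La_0(\la)+o(n)\}\qquad\text{uniformly in }0\le k\le n .
\end{equation}
As $\La_0$ is continuous on $(-\infty,\gamma)$, the supremum in \eqref{Idef} may be taken over rational $\la$. So \eqref{ub} and the compactness of $[0,1]$ imply the upper bound.

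Fix $\e>0$. Choose $K\ge N\vee\e^{-1}$ so that $c_{j+1}\ge e^{-\e j}$ for $j>K$. Let $d$ contribute a positive term in Lemma \ref{path}; its support lies in $[-n,n]$. Call $x$ \emph{heavy} if $d_x+d_{x+1}>K$. Since $\sum_x(d_x+d_{x+1})\le n$, at most $\e n$ sites are heavy. Let $a$ be the largest negative site that is not heavy, and $b$ the smallest site in $[k,\infty)$ that is not heavy. Then
\[
 0\le b-a-1-k\le\e n,\qquad d_a,\,d_{a+1},\,d_b,\,d_{b+1}\le K .
\]
We bound the factors of $\Pi_k(d)$ at $a$ and $b$ by $1$. For fixed $a$ and $b$, the sum of $\Pi_k(d)\exp(2\la\sum_xd_x)$ is then at most a product of three sums, which we estimate in turn.

\emph{The sum over $d_{a+1},\dots,d_b$.} For $0\le x<k$ the factor at $x$ is $A^0_x(d_x,d_{x+1})$. Every other site of $(a,b)$ is heavy. Appending a one to each word shows that the factor at such a site is at most
\[
 m_x(d_{x+1},d_x)\le e^{\e(d_x+d_{x+1})}A^0_x(d_x,d_{x+1}).
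\]
By Lemma \ref{upper}, this sum is at most
\[
 \exp\{\e n+(b-a-1)(\La_0(\la)-\la)+o(n)\}.
\]

\emph{The sum over $(d_x)_{x>b}$.} Since $m^L_x(v,0)=0$ for $v>0$, the set $\{x>b:d_x>0\}$ is empty or an interval $[b+1,b']$. The empty case contributes $1$. Otherwise the factors at $b+1,\dots,b'-1$ are entries of $A^+$, and the factor at $b'$ is $\mu_{b'}(0^u)$ with $u=d_{b'}\le n$. If $u\le K$, we bound this factor by $1$. If $u>K$, we use
\[
 \mu_{b'}(0^u)\le\frac{\mu_{b'}(0^{u-1}10)}{c_uc_{u+1}}\le e^{o(n)}A^+_{b'}(u,1).
\]
Either way we obtain a $+$-profile with end values at most $K$, and each such profile arises at most twice. There are $O(n)$ choices for $b'$, and $\La_+(\la)\le0$. So Lemma \ref{upper} bounds this sum by $e^{o(n)}$.

\emph{The sum over $(d_x)_{x\le a}$.} The mirror image of the last argument, with $\La_-(\la)\le0$, bounds this sum by $e^{o(n)}$.

Since $n=k+2\sum_xd_x$, summing over $a$ and $b$ gives
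\[
 e^{\la n}Q(X_n=k)\le\exp\{k\La_0(\la)+\e n(1+|\la|+|\La_0(\la)|)+o(n)\}.
\]
As $\e$ is arbitrary, \eqref{ub} follows.

\medskip\noindent\textbf{Lower bound.}
Since $I$ is continuous, it suffices to prove that for each rational $x\in(0,1)$, almost surely,
\begin{equation}\label{lb}
 \lim_{\e\downarrow0}\liminf_{n\to\infty}\frac1n\log Q(|X_n-nx|\le\e n)\ge-I(x).
\end{equation}
Let $\gamma_L$ be the unique zero of $\La_{-,L}\vee\La_{+,L}$. By \eqref{approx}, $\gamma_L$ is non-increasing in $L$ and $\gamma_L\ge\gamma$. Put
\[
 I_L=\max_{\la\le\gamma_L}\{\la-x\La_{0,L}(\la)\}\ge I(x)\ge0 .
\]
The function in braces is at most $(1-x)\la+C_0$. So the maximum is attained at some $\la_L$, and the sequence $(\la_L)$ is bounded.

The derivative $1-x\La_{0,L}'(\la_L)$ is non-negative, and it vanishes unless $\la_L=\gamma_L$. Setting $y_0=x$, we can therefore choose $y_-,y_+\ge0$ with
\begin{equation}\label{ys}
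 \sum_iy_i\La'_{i,L}(\la_L)=1,\qquad y_-\La_{-,L}(\la_L)=y_+\La_{+,L}(\la_L)=0 .
\end{equation}
Let $k=\lfloor nx\rfloor$, $a=-\lfloor ny_-\rfloor$ and $b=k+1+\lfloor ny_+\rfloor$. Form $d$ from a $-$-profile on $[a,0]$, a $0$-profile on $[1,k]$ and a $+$-profile on $[k+1,b]$, each as in Lemma \ref{lower} with $\la=\la_L$. Set $d=0$ elsewhere. Then $\Pi_k(d)$ is the product of the three weights and of
\[
 \mu_{a-1}(1^N)\,\mu_0(0^N1)\,\mu_k(1^N)\,\mu_b(0^N)=e^{-o(n)}.
\]
The time $n'=k+2\sum_zd_z$ differs by $O(1)$ from the sum of the three durations. By \eqref{ys}, $|n'-n|\le4\e n$ for large $n$. Lemmas \ref{path} and \ref{lower} and \eqref{ys} now give
\[
 \sum_{|n'-n|\le4\e n}Q(X_{n'}=k)\ge\exp\{-nI_L-3|\la_L|\e n-o(n)\}.
\]
Each of the $O(n)$ terms on the left is at most $Q(|X_n-k|\le4\e n)$. Thus the left side of \eqref{lb} is at least $-I_L$ for every $L$.

It remains to show that $\inf_LI_L\le I(x)$. Let $\la_*$ be a subsequential limit of $\la_L$. For $L\ge L_0$ we have $\La_{\pm,L_0}(\la_L)\le0$ and $I_L\le\la_L-x\La_{0,L_0}(\la_L)$. Let $L\to\infty$ along the subsequence and then $L_0\to\infty$. By \eqref{approx}, $\la_*\le\gamma$ and
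\[
 \inf_LI_L\le\la_*-x\La_0(\la_*)\le\sup_{\la<\la_*}\{\la-x\La_0(\la)\}\le I(x),
\]
where the middle inequality holds because $\La_0$ is non-decreasing.
\end{proof}

\begin{cor}
Under Assumptions \ref{Abd}, \ref{Aiid} and \ref{Aerg}, the function $I_q$ is convex, satisfies $I_q\ge I_a$, and vanishes exactly on the closed interval between $0$ and $v_0$.
\end{cor}

\begin{proof}
For a fixed interval $F$, Markov's inequality and the Borel--Cantelli lemma give $P_\w(X_n/n\in F)\le n^2P(X_n/n\in F)$ for all large $n$, almost surely. Hence $I_q\ge I_a$. By Lemma \ref{Iprop}, $I_q$ is convex and $I_q(0)=0$. The strong law gives $I_q(v_0)=0$, and the zero set of $I_a$ is known from \cite{P12}.
\end{proof}

\section{Sharp asymptotics in the exponential regime}\label{secSharp}

Here Assumptions \ref{Abd} and \ref{Aiid} hold and $Q=P$. We follow the spectral approach to Bahadur--Rao asymptotics \cite{BR,KoM}. Although the branching process mixes slowly, the tilted transition operators we need are compact.

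For complex $|z|<1$ let $\cK_z(u,v)=p(u,v)z^v$. This is a norm-convergent power series of rank-one operators on $\ell^\infty(\Z_+)$, so it is compact and holomorphic in $z$. The same is true of its action on row vectors in $\ell^1(\Z_+)$. We have $p(u,v)>0$ whenever $v=0$ or $u\vee v\ge N$. In particular, for $0<r<1$ all entries of $\cK_r^2$ are positive.

\begin{lem}\label{spec}
For $0<r<1$, the spectral radius $\rho(r)$ of $\cK_r$ is an algebraically simple eigenvalue with strictly positive right and left eigenvectors, and there is no other eigenvalue of modulus $\rho(r)$. If $|z|=r$ and $z\ne r$, the spectral radius of $\cK_z$ is less than $\rho(r)$. The function $\psi(s)=\log\rho(e^s)$ is real-analytic on $(-\infty,0)$, and $\psi''>0$.
\end{lem}

\begin{proof}
We have $\rho=\rho(r)\ge p(0,0)>0$. The Krein--Rutman theorem gives non-negative eigenvectors $h\in\ell^\infty$ and $\pi\in\ell^1$ with $\cK_rh=\rho h$ and $\pi\cK_r=\rho\pi$. Every non-negative eigenvector for $\rho$ is strictly positive, because $\cK_r^2$ is.

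Suppose $\cK_zf=\zeta f$ with $|z|=r$, $|\zeta|\ge\rho$ and $f\ne0$. Then $\rho|f|\le|\zeta||f|\le\cK_r|f|$, and pairing with $\pi$ forces equality throughout. So $|\zeta|=\rho$, $f$ has no zeros, and
\[
 \frac{z^vf(v)}{\zeta f(u)}>0\qquad\text{whenever }p(u,v)>0 .
\]
Taking $u=v=0$ gives $\zeta=\rho$. Taking $v=0$ then shows that $f$ has constant argument, and $(u,v)=(N,1)$ gives $z=r$. No eigenvector for $\rho$ vanishes at $0$, so the eigenspace is one-dimensional. As $\pi h>0$, the eigenvalue is algebraically simple. The non-zero spectrum of a compact operator consists of eigenvalues, so the spectral claims follow. Analyticity follows from the perturbation theory of simple isolated eigenvalues \cite[Chapter VII]{Kato}.

Let $\cK'_r$ be $\cK_r$ with column $0$ replaced by zeros. If $\cK_r'f=\zeta f$ with $|\zeta|\ge\rho$, then $\rho|f|\le\cK_r|f|-p(\cdot,0)|f(0)|$. Pairing with $\pi$ gives $f(0)=0$ and $\cK_r|f|=\rho|f|$, so $f=0$. Thus $\cK_r'$ has spectral radius less than $\rho$, and
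\[
 h=h(0)\sum_{j\ge0}\rho^{-j-1}(\cK'_r)^jp(\cdot,0).
\]
Evaluating at $0$, with $r=e^s$, gives $E[e^{sW-\psi(s)\sigma};\sigma<\infty]=1$. By upper semicontinuity of the spectral radius, $E[e^{s'W-\eta\sigma};\sigma<\infty]$ is finite for $(s',\eta)$ near $(s,\psi(s))$. We may therefore differentiate twice:
\[
 \psi''(s)\,E[\sigma e^{sW-\psi(s)\sigma};\sigma<\infty]
 =E[(W-\psi'(s)\sigma)^2e^{sW-\psi(s)\sigma};\sigma<\infty].
\]
The right side is positive, since $(W,\sigma)$ takes each of the values $(0,1)$ and $(N,2)$ with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
By reflection, consider $x\in(v_0\vee0,1)$. For $\la<0$ we have $Z^0_{0,k}(\la)=e^{\la k}\cK^k_{e^{2\la}}(0,0)$, so $\La_0(\la)=\la+\psi(2\la)$. Since $\gamma=0$,
\[
 I_a(x)=\sup_{\la<0}\{\la-x\La_0(\la)\}.
\]
By \eqref{Idef}, $0\le-\La_0(0-)\le I_a(y)/y$ for all $y\in(0,1]$. By \cite[Lemma 5.1]{P12}, $I_a(y)=o(y)$ as $y\downarrow0$ and $I_a(x)>0$. Hence $\La_0(0-)=0$. The function in braces thus tends to $0$ as $\la\uparrow0$ and to $-\infty$ as $\la\to-\infty$, while its supremum is positive. So the supremum is attained at the unique $\la(x)<0$ with $\La_0'(\la(x))=1/x$. As $\La_0''>0$, both $\la(x)$ and $I_a(x)$ are real-analytic, and
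\[
 I_a''(x)=\frac1{x^3\La_0''(\la(x))}>0 .
\]

Let $G_k(z)=\sum_{j\ge0}P(X_{k+2j}=k)z^j$. Applying Lemma \ref{path} with $u=d_k$ and $v=d_0$ gives
\[
 G_k(z)=\sum_{u,v}a_z(u)\,\cK_z^k(u,v)\,b_z(v).
\]
Here $a_z(u)$ collects the factors of $\Pi_k(d)\prod_xz^{d_x}$ at sites $x\ge k$, summed over $(d_x)_{x>k}$, and $b_z(v)$ collects those at sites $x<0$, summed over $(d_x)_{x<0}$. Neither depends on $k$. By \eqref{substoch}, $|a_z(u)|\le|z|^u/(1-|z|)$ and $|b_z(v)|\le1$. So these power series define holomorphic maps from the unit disc into $\ell^1$ and $\ell^\infty$. For $0<r<1$ they are non-negative, with $a_r(0)\ge1$ and $b_r(0)=1$. Hence
\[
 B(s)=\frac{(a_rh)(\pi b_r)}{\pi h},\qquad r=e^s,
\]
is positive. It is real-analytic because the spectral projection is.

By Lemma \ref{spec} and perturbation theory, for $s$ in a compact subset of $(-\infty,0)$ and any small $t_0>0$ there is $\eta>0$ such that, uniformly in $s$ and in $|t|\le\pi$,
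\[
 G_k(e^{s+it})=\ind{|t|\le t_0}B(s+it)e^{k\psi(s+it)}+O\big(e^{k(\psi(s)-\eta)}\big).
\]
Take $t_0$ so small that $\operatorname{Re}\psi(s+it)\le\psi(s)-\psi''(s)t^2/4$ for $|t|\le t_0$. Now let $x=k/n$, $j=(n-k)/2$ and $s=2\la(x)$. Then $k\psi'(s)=j$ and $k\psi(s)-js=-nI_a(x)$. Cauchy's formula, the substitution $t=t'/\sqrt k$ and dominated convergence give
\[
 P(X_n=k)=\frac1{2\pi}\int_{-\pi}^{\pi}G_k(e^{s+it})e^{-j(s+it)}\,dt
 =\frac{B(s)+o(1)}{\sqrt{2\pi k\psi''(s)}}\,e^{-nI_a(x)},
\]
uniformly for $x$ in compact sets. This proves the theorem with $\varphi(x)=B(s)/\sqrt{2\pi x\psi''(s)}$.
\end{proof}

\section{Slowdowns}\label{secSlow}

In this section Assumptions \ref{Abd} and \ref{Aiid} hold, $\delta>1$, and $\|\cdot\|_q$ is the norm of $L^q(\Pv)$. We will show that a slowdown is caused by one large excursion of the branching process, and that the quenched probabilities of such an excursion average out over its possible starting points. The key is the following lemma, which says that no starting point is much better than a typical one. Let
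\[
 H_z=\max_{1\le i\le\sigma_z}(i+V^z_{z-i}),\qquad\text{so that}\qquad\sigma_z\le H_z,\quad W_z\le H_z^2 .
\]

\begin{lem}\label{key}
For all $1\le p<\delta$ and $1\le q<\infty$ there is $C<\infty$ such that $\|P_\w(H_0\ge t)\|_q\le Ct^{-p}$ for all $t\ge1$.
\end{lem}

The exponent does not deteriorate as $q$ grows. We adapt the Lyapunov function method for passage-time moments \cite{AIM}, running it in a mixed norm over the tosses and the environment.

\begin{proof}
Define $\|Y\|_*=\|(E_\w|Y|^p)^{1/p}\|_{pq}$. This is a norm, and $\|1\|_*=1$. Let $Y_v=F_0(v+1)$ and $\Delta=\sum_{j\le M}(2\w_0(j)-1)$.

Suppose that $v\ge M$ and that $s$ of the first $M$ tosses at $0$ are ones. Then $Y_v$ is $M-s$ plus a sum of $v+1-s$ independent geometric variables of mean $1$ and variance $2$. So, uniformly in $\w$,
\[
 E_\w[Y_v-v]=1-\Delta,\qquad E_\w[(Y_v-v)^2]=2v+O(1),
\]
and $E_\w|Y_v-v|^j=O(v^{j/2})$ for each real $j\ge2$. For $u\ge-1$,
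\[
 \big|(1+u)^p-1-pu-\tfrac12p(p-1)u^2\big|\le C(|u|^3+|u|^{p+3}).
\]
Taking $u=(Y_v-v)/v$ gives $E_\w[Y_v^p]=v^p(1+p(p-\Delta)/v+O(v^{-3/2}))$. We raise this to the power $q$ and use that $\Delta$ is bounded with mean $\delta$. The result is
\[
 \|Y_v\|_*=v+p-\delta+O(v^{-1/2}).
\]
Let $a=\min\{1,(\delta-p)/2\}$. Then $\|Y_v\|_*\le v-a$ for all but finitely many $v$. For every $v$ we have $\|Y_v\|_*<\infty$, and $\|\ind{Y_v>0}\|_*<1$ because $P(Y_v=0)>0$. So if $b$ is large enough, the function $f(v)=v+b\ind{v>0}$ satisfies
\begin{equation}\label{drift}
 \|f(Y_v)\|_*\le\|Y_v\|_*+b\|\ind{Y_v>0}\|_*\le f(v)-a\qquad\text{for all }v\ge1 .
\end{equation}

Write $U_i=V^0_{-i}$ and define
\[
 \nu=\min\{i\ge1:U_i=0\text{ or }i+U_i\ge t\},\qquad\Phi_i=f(U_{i\wedge\nu})+a(i\wedge\nu).
\]
Fix $i\ge1$. Summing over the values $\mathbf u$ of $(U_1,\dots,U_i)$,
\[
 E_\w[\Phi_{i+1}^p]=\sum_{\mathbf u}P_\w(\mathbf u)\,\chi_{\mathbf u},
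\]
where $\chi_{\mathbf u}=\Phi_i(\mathbf u)^p$ if $\nu\le i$ on $\mathbf u$, and otherwise
\[
 \chi_{\mathbf u}=E_\w\big[\big(f(F_{-i-1}(u_i+1))+a(i+1)\big)^p\big].
\]
By \eqref{drift} and the triangle inequality, $\|\chi_{\mathbf u}\|_q\le\Phi_i(\mathbf u)^p$ in both cases. The weights $P_\w(\mathbf u)$ depend only on $\w_{-1},\dots,\w_{-i}$, while $\chi_{\mathbf u}$ depends only on $\w_{-i-1}$. Minkowski's inequality therefore gives
\[
 \Ev\big[(E_\w[\Phi_{i+1}^p])^q\mid\w_{-1},\dots,\w_{-i}\big]\le(E_\w[\Phi_i^p])^q .
\]
Thus $\|\Phi_{\lceil t\rceil}\|_*\le\|\Phi_1\|_*=\|f(Y_0)+a\|_*$, which does not depend on $t$. Finally, $\nu\le\lceil t\rceil$, and on $\{H_0\ge t\}$ we have $\Phi_{\lceil t\rceil}\ge a(\nu+U_\nu)\ge at$. Markov's inequality under $P_\w$ completes the proof.
\end{proof}

From now on $\alpha=\delta/2$ and $y=n-\tau k\in[k^\beta,k^{\beta'}]$. All estimates are as $k\to\infty$ and are uniform in $n$. For a function $R$ of the environment, write $R\prec b$ if $\|R\|_q=O(k^\eta b)$ for all $q<\infty$ and $\eta>0$. Such bounds can be summed, and by H\"older's inequality they can be multiplied. Call $R$ \emph{negligible} if $R\prec k^{1-c}y^{-\alpha}$ for some $c>0$.

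By Lemma \ref{key}, uniformly in $x$, in $1\le t,\ell\le k^2$ and in $z\ge x+\ell$,
\begin{gather}
 P_\w(\sigma_x>t)\prec t^{-\delta},\qquad P_\w(W_x>t)\prec t^{-\alpha},\label{qtails}\\
 P_\w(V^z\text{ has no zero in }[x,x+\ell])\le\sum_{j>\ell}P_\w(\sigma_{x+j}>j)\prec\ell^{1-\delta}.\label{gap}
\end{gather}
For \eqref{gap}, consider the nearest zero of $V^z$ to the right of $x+\ell$, and sum the bound of the lemma with $p\in(1,\delta)$ close to $\delta$.

Let $\cR=\{x\in[1,k]:V^k_x=0\}$, and put
\[
 W^*=\max_{x\in\cR}W_x,\qquad\cN(t)=\#\{x\in\cR:W_x>t\}.
\]
If $x\in\cR$, then $V^k$ and $V^x$ agree to the left of $x$. For $x<x'$, the event $\{x,x'\in\cR,\,W_{x'}>t\}$ depends only on the tosses in $[x,k)$, so it is independent of $W_x$ under $P_\w$. Therefore
\begin{equation}\label{two}
 E_\w[\cN(t)(\cN(t)-1)]\le\Big(\sum_{x=1}^kP_\w(W_x>t)\Big)^2\prec(kt^{-\alpha})^2 .
\end{equation}

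\begin{lem}\label{max}
Fix $\theta>0$ and let $t=\theta y$. Then
\[
 P_\w(W^*>t)=\big(C_2/E[\sigma]+o(1)\big)kt^{-\alpha}+R,
\]
where the $o(1)$ term is deterministic and $R$ is negligible.
\end{lem}

\begin{proof}
We have $0\le\cN(t)-\ind{W^*>t}\le\cN(t)(\cN(t)-1)$, and $ky^{-\alpha}\le k^{1-\alpha\beta}$ with $\alpha\beta>1$. By \eqref{two}, it suffices to prove the statement for
\[
 E_\w[\cN(t)]=\sum_{x=1}^kP_\w(V^k_x=0)\,P_\w(W_x>t).
\]
Choose $s\in(\beta'/2,1)$, let $\ell=\lceil k^s\rceil$, and set
\[
 g_x=P_\w(V^{x+\ell}_x=0)\,P_\w(W_x>t,\ \sigma_x\le\ell).
\]
If $x+\ell\le k$ and $V^k$ has a zero in $[x,x+\ell]$, then $V^{x+\ell}$ vanishes at the same site by monotonicity, and so $V^{x+\ell}_x=V^k_x$. We treat the last $\ell$ values of $x$ separately and use \eqref{qtails} and \eqref{gap}:
\[
 \Big|E_\w[\cN(t)]-\sum_{x=1}^kg_x\Big|\prec\ell t^{-\alpha}+k\ell^{1-\delta}t^{-\alpha}+k\ell^{-\delta}.
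\]
This is negligible, because $s<1$, $\delta>1$ and $\ell^2\ge k^{2s-\beta'}y$.

The sequence $(g_x)$ is stationary, and $g_x$ depends only on the stacks in $[x-\ell,x+\ell)$. Split the sum into residue classes modulo $2\ell$. Each class consists of $O(k/\ell)$ i.i.d.\ terms, so for $q\ge2$ the Marcinkiewicz--Zygmund inequality gives
\[
 \Big\|\sum_{x=1}^k(g_x-\Ev[g_0])\Big\|_q\le C_q\sqrt{k\ell}\,\|g_0\|_q .
\]
As $g_0\prec t^{-\alpha}$, this centered sum is negligible. Finally,
\[
 \Ev[g_0]=P(V^\ell_0=0)\,P(W>t,\ \sigma\le\ell)\sim\frac{C_2t^{-\alpha}}{E[\sigma]}
\]
by \eqref{tails} and the renewal theorem, which applies since $P(\sigma=1)>0$.
\end{proof}

The next lemma is a quenched version of the one-big-jump principle for heavy-tailed sums \cite{N}.

\begin{lem}\label{jump}
For every $\e>0$, $P_\w(|T_k-\tau k-2W^*|>4\e y)$ is negligible.
\end{lem}

\begin{proof}
Let $k=x_1>x_2>\cdots$ be the zeros of $V^k$, so that $\cR=\{x_1,\dots,x_m\}$ for a random $m\le k$. Put $S=\sum_{j\le m}W_{x_j}$. By \eqref{Drec}, $D=V^k$ on $[0,k]$ and $D\le V^k$ on the negative sites. Moreover $D$ vanishes at and to the left of $x_{m+1}\le0$. Hence
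\begin{equation}\label{TS}
 |T_k-k-2S|\le2W_{x_m}.
\end{equation}

Choose $\eta>0$ with $\beta(1-2\eta)(\alpha\wedge2)>1$, let $h=y^{1-\eta}$, and define
\[
 U_j=2W_{x_j}\ind{W_{x_j}\le h}+(1-\tau)\sigma_{x_j}\ind{\sigma_{x_j}\le h}.
\]
We claim that each of the following events has negligible $P_\w$-probability:
\begin{gather*}
 B_1=\{W_{x_m}>\e y\},\qquad B_2=\{\cN(h)\ge2\}\cup\Big\{\max_{1\le x\le k}\sigma_x>h\Big\},\\
 B_3=\Big\{\max_{j\le k}|U_1+\dots+U_j|>\e y\Big\}.
\end{gather*}

Since $\sigma_{x_m}\ge x_m$, Lemma \ref{key} gives
\[
 P_\w(B_1)\le\sum_{x=1}^kP_\w\big(H_x\ge x\vee\sqrt{\e y}\big)\prec y^{1/2-\alpha},
\]
which is negligible because $\beta'<2$. By \eqref{qtails} and \eqref{two},
\[
 P_\w(B_2)\prec(kh^{-\alpha})^2=ky^{-\alpha}\cdot ky^{-\alpha(1-2\eta)},
\]
which is negligible by the choice of $\eta$.

For $B_3$ an averaged estimate suffices. Under $P$ the $U_j$ are i.i.d.\ and bounded by $O(h)$. By \eqref{tails},
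\[
 |E[U_1]|=O(h^{1-\alpha}\log h),\qquad E[U_1^2]=O(h^{2-(\alpha\wedge2)}\log h).
\]
When $\alpha>1$, the first bound uses $E[2W+(1-\tau)\sigma]=0$, which is \eqref{speed}. By the choice of $\eta$, $k|E[U_1]|=o(h)$ and $kE[U_1^2]=o(h^2)$. Bernstein's inequality gives $P(B_3)\le2k\exp(-cy/h)=2k\exp(-cy^\eta)$ for large $k$. Since $\|P_\w(B_3)\|_q\le P(B_3)^{1/q}$, the claim follows.

Suppose that none of the three events occurs, and let $S'=\sum_{j\le m}W_{x_j}\ind{W_{x_j}\le h}$. Then $|S-S'-W^*|\le h$ and $k\le\sum_{j\le m}\sigma_{x_j}\le k+h$. Consequently
\[
 |k+2S'-\tau k|\le|U_1+\dots+U_m|+|1-\tau|h\le\e y+O(h).
\]
Together with \eqref{TS}, this gives $|T_k-\tau k-2W^*|\le3\e y+O(h)$, which is at most $4\e y$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Slow}]
By Lemma \ref{jump}, up to negligible errors $P_\w(T_k>n)$ lies between the two quantities $P_\w(W^*>(1\pm4\e)y/2)$. Apply Lemma \ref{max} and recall \eqref{Cstar}. We find that for every $\e>0$ there is a negligible $R$ such that, for large $k$,
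\begin{equation}\label{final}
 |P_\w(T_k>n)-C_*ky^{-\alpha}|\le\e ky^{-\alpha}+|R| .
\end{equation}
For each $k$ there are at most $k^2$ admissible values of $n$. So for some $c>0$ and all $q<\infty$,
\[
 \Ev\Big[\max_n\Big(\frac{|R|}{ky^{-\alpha}}\Big)^q\Big]=O(k^{2-cq}).
\]
This is summable in $k$ for large $q$. The maximum therefore tends to $0$ almost surely and in every $L^q$, which proves the theorem for $T_k$.

For the position, let $r=\lceil\e(k\wedge y)\rceil$ with $\e$ small, and let $z=n+k+r$. If $T_{k+r}\le n$ and $X_n<k$, the walk steps left from every site of $[k,k+r]$ before $T_z$. By \eqref{Drec}, $V^z$ then has no zero in $[k,k+r]$. So \eqref{gap} gives
\[
 P_\w(T_k>n)\le P_\w(X_n<k)\le P_\w(T_{k+r}>n)+R',\qquad R'\prec(k\wedge y)^{1-\delta}.
\]
The term $R'$ is negligible, because
\[
 (k\wedge y)^{1-\delta}\le ky^{-\alpha}\max\{y^{-\alpha},(y/k^2)^\alpha\}.
\]
For large $k$, the pair $(k+r,n)$ is admissible for a slightly smaller $\beta$, and
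\[
 (k+r)(y-\tau r)^{-\alpha}=(1+O(\e))\,ky^{-\alpha}.
\]
Hence \eqref{final} also holds with $P_\w(X_n<k)$ in place of $P_\w(T_k>n)$, and we conclude as before. The last two formulas of the theorem follow by choosing $\beta<1<\beta'$, which is possible when $\delta>2$.
\end{proof}

\end{document}
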